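\documentclass[11pt,leqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\def\kfield{\mathbf k}
\def\SC{\mathcal{SC}}
\def\hsc{\mathbf{sc}}
\def\e{\mathbf e}
\def\P{\mathcal P}
\def\Q{\mathcal Q}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\R{\mathbb R}
\def\cl{\mathfrak c}
\def\op{\mathfrak o}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Formal and non-formal truncations of the Swiss-cheese operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit an obstruction to the formality of Voronov's Swiss-cheese operad with two closed and two open inputs. It exists in every dimension $d\geq 2$, over every nonzero commutative ring, and for the underlying planar operad. We then determine, over every field, exactly which arity truncations of this operad are formal. This answers a question of Idrissi and Vieira.
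\end{abstract}

\maketitle

\section*{Introduction}

A topological operad is formal over a ring when its chain operad can be joined to its homology by quasi-isomorphisms. In characteristic zero the little $d$-cubes operad $E_d$ has this property, by work of Tamarkin \cite{Tam}, Kontsevich \cite{Kon} and Lambrechts and Voli\'c \cite{LV}. In characteristic $p$ and for $d\geq2$, it has it in arities less than $p$ and no further \cite{CH,BH}.

The Swiss-cheese operad describes an $E_d$-algebra acting on an $E_{d-1}$-algebra. In Voronov's version \cite{Vor}, an operation with open output must have an open input. Kontsevich's version \cite{Kon} drops this requirement. Livernet \cite{Liv} proved that Kontsevich's version is not formal, using an operadic Massey product. Willwacher \cite{Wil} gave a second proof over $\R$, based on the non-formality of $E_{d-1}\to E_d$ established by Turchin and Willwacher \cite{TW}. Both proofs need the operations that Voronov's version lacks. The non-formality of Voronov's version, which is the stronger statement, was proved over fields of characteristic different from $2$ by Idrissi and Vieira \cite{IV}, the case $d=2$ going back to Vieira's thesis. Their obstruction has $2$ closed and $2^{d-1}$ open inputs. They ask whether there is one of lower arity, and whether some arity truncations are formal.

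\medskip

In this note we answer both questions completely. Say that an operation has arity $(n,m)$ if it has $n$ closed and $m$ open inputs. We first show that, for all $d\geq 2$, Voronov's operad has an obstruction in arity $(2,2)$, over any nonzero commutative ring and with no use of the symmetric groups (Theorem \ref{T:planar}). We then show that, over a field of characteristic $p\geq 0$, a truncation is formal if and only if it contains none of the arities
\[
(2,2);\qquad (4,1)\ \text{ if } d=2;\qquad (p,0)\ \text{ if } p>0;\qquad (0,p)\ \text{ if } p>0 \text{ and } d\geq 3
\]
(Theorem \ref{T:main}). In particular the arity $(2,2)$ cannot be lowered, except for the known equivariant obstructions of the little cubes operads in characteristic $2$.

Several ingredients come from earlier work. The obstruction in arity $(2,2)$ is built, as in \cite{Liv} and \cite{IV}, by gluing two hemispheres into a sphere; for $d=2$ its arity is that of \cite{IV}. What is new is a five-term cycle which works in all dimensions at once. The obstruction in arity $(4,1)$ was suggested by the tripod class of \cite{TW} and by Willwacher's idea \cite{Wil} of reading a map of operads off a Swiss-cheese type operad; we compute it directly from the braid relation. The obstructions in arities $(p,0)$ and $(0,p)$ are those of \cite[Remark 6.9]{CH}. The formality statements rest on the theorem of Boavida de Brito and Horel \cite{BH} for $E_d$.

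The first section fixes notation. The second and third treat the arity $(2,2)$, and the fourth treats the arity $(4,1)$ in dimension two. The last section proves that there are no other obstructions.

\section{The Swiss-cheese operad and its truncations}

Let $d\geq 2$ and $I=[0,1]$. A little cube is an embedding $I^d\to I^d$ which is a product of increasing affine maps. The last coordinate is called vertical, and a little cube is \emph{grounded} if it maps the bottom face $I^{d-1}\times\{0\}$ into itself.

Voronov's operad $\SC_d$ has a closed color $\cl$ and an open color $\op$. Its operations with closed output have $n\geq1$ inputs, all closed, and form the space $E_d(n)$ of $n$-tuples of little cubes with disjoint interiors. If at least one $x_i$ is open, $\SC_d(x_1,\ldots,x_k;\op)$ is the subspace of $E_d(k)$ in which the cubes of open color are grounded. All other spaces are empty. Using discs in place of cubes gives a weakly equivalent operad.

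The numbers $n$ and $m$ of closed and open inputs determine the output color. So we write $\SC_d(n,m)$ for the component of \emph{arity} $(n,m)$, and $\SC_d(n,0)=E_d(n)$. When the order of the inputs matters we write the word of colors, as in $\SC_d(\cl\op\op\cl)$.

\subsection{The homology of $\SC_d$}
Let $\kfield$ be a nonzero commutative ring. We write $C_*$ for normalized singular chains over $\kfield$; the shuffle map makes $C_*(\SC_d)$ a dg operad. Put $\hsc=H_*(\SC_d)$ and $\e_d=H_*(E_d)$. The operad $\e_d$ is generated by a commutative product $\mu$ and a Lie bracket of degree $d-1$ which is a biderivation \cite{Cohen}.

Let $F_n(M)$ be the space of ordered configurations of $n$ points in $M$. Recording the centers of the closed cubes, and the centers of the bottom faces of the open cubes, gives a homotopy equivalence \cite{Vor}
\begin{equation}\label{E:type}
\SC_d(n,m)\simeq F_n(\R^d)\times F_m(\R^{d-1}).
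\end{equation}
Hence, for $f\in\SC_d(1,1)$ and $n\geq 1$, insertion in the closed input of $f$ identifies $\e_d(n)$ with $\hsc(n,1)$. Since $\SC_d(2,1)$ is connected, composition along the open input corresponds under this identification to the commutative product $\mu$.

\subsection{Truncations}
A dg operad is \emph{formal} if a zig-zag of quasi-isomorphisms joins it to its homology. It is \emph{formal as a planar operad} if this holds after forgetting the symmetric group actions, all words of colors being kept. The first property implies the second.

The profiles (input colors and output color) on which $\SC_d$ is nonempty are stable under composition. Any zig-zag can therefore be restricted to them, and we only consider two-colored dg operads which vanish on the other profiles. For the same reason, formality of Kontsevich's version would imply that of $\SC_d$.

A \emph{range} is a subset $T\subset\mathbb N^2$ which contains $(1,1)$ and is stable under decreasing either coordinate. The arity of a composite is at least that of each factor, in both coordinates. So the operations of a dg operad $\P$ with arity outside $T$ form an ideal, and the quotient is the \emph{truncation} $\P_T$. If $\P_T$ is formal, so is $\P_{T'}$ for every range $T'\subset T$.

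The following standard lemma holds for symmetric or planar operads, colored or not.

\begin{lem}\label{L:roof}
Let $\Q$ be a formal dg operad without nullary operations. There are surjective quasi-isomorphisms $\gamma:\P\to\Q$ and $\psi:\P\to H_*(\Q)$ with $H_*(\gamma)=H_*(\psi)$.
\end{lem}

\begin{proof}
We may discard all nullary operations in the zig-zag. Any morphism $\P_1\to\P_2$ then factors as a quasi-isomorphism followed by a surjection: adjoin freely to $\P_1$ a pair of generators $v,\partial v$ for each homogeneous element of $\P_2$. Indeed, trees with labelled leaves and no nullary vertex have no automorphisms, so the result is the direct sum of $\P_1$ and of tensor products having a contractible factor.

For each arrow $\varphi:\P_1\to\P_2$ of the zig-zag, factor $(\mathrm{id},\varphi):\P_1\to\P_1\times\P_2$ in this way. This replaces $\varphi$ by two surjective quasi-isomorphisms with a common source. Taking fiber products gives $\gamma$ and $\psi$. Finally, compose $\psi$ with the automorphism $H_*(\gamma)H_*(\psi)^{-1}$.
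\end{proof}

\section{The singular chain complex of the Swiss-cheese operad}\label{S:pentagon}

Let $\P$ be a planar dg operad whose homology is identified with $\hsc_T$, where $(2,2)\in T$. By \eqref{E:type}, the spaces $\SC_d(\cl\op)$ and $\SC_d(\op\cl)$ are contractible and $\SC_d(\cl\op\cl)$ is connected. The spaces $\SC_d(\op\op)$, $\SC_d(\cl\op\op)$ and $\SC_d(\op\op\cl)$ are homotopy equivalent to $S^{d-2}$, through the direction between the two open cubes. Adding a closed cube by composition preserves this direction up to homotopy.

We can therefore choose cycles $l\in\P(\cl\op)_0$ and $r\in\P(\op\cl)_0$ representing the class of a point, a cycle $a\in\P(\op\op)_{d-2}$ representing a generator of the reduced homology $\widetilde H_{d-2}(S^{d-2})$, and chains
\[
u\in\P(\cl\op\op)_{d-1},\qquad v\in\P(\op\op\cl)_{d-1},\qquad w\in\P(\cl\op\cl)_1
\]
such that
\begin{equation}\label{E:uvw}
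\partial u=a\circ_1l-l\circ_2a,\qquad
\partial v=a\circ_2r-r\circ_1a,\qquad
\partial w=l\circ_2r-r\circ_1l.
\end{equation}
We call $(a,l,r,u,v,w)$ a \emph{defining system}, and we set
\begin{equation}\label{E:z}
z=u\circ_3r+l\circ_2v+w\circ_2a-r\circ_1u-v\circ_1l\ \in\P(\cl\op\op\cl)_{d-1}.
\end{equation}
Name the four inputs $x,y,y',x'$, and denote both $l$ and $r$ by juxtaposition. The boundaries of the five signed terms of $z$ are the differences of cyclically consecutive elements of the list
\[
a(xy,y'x'),\quad x\,a(y,y'x'),\quad x\big(a(y,y')x'\big),\quad \big(x\,a(y,y')\big)x',\quad a(xy,y')\,x'.
\]
Thus $z$ is a cycle.

Let $\rho:\SC_d(\cl\op\op\cl)\to S^{d-1}$ be the unit vector pointing from the center of the fourth cube to the center of the first one. We will use twice the following observation: every point of positive height lying vertically below an interior point of a grounded cube is itself interior to that cube. In particular,
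\begin{equation}\label{E:shadow}
\parbox{0.85\textwidth}{if a cube $Q$ and a grounded cube $G$ have disjoint interiors, then the center of $Q$ is not vertically below any interior point of $G$.}
\end{equation}

\begin{prop}\label{P:pentagon}
Let $(a,l,r,u,v,w)$ be any defining system in $C_*(\SC_d)$. Then $\rho_*(\xi\circ_2a)=0$ for every chain $\xi$ of $\SC_d(\cl\op\cl)$, and $\rho_*[z]$ generates $H_{d-1}(S^{d-1})\cong\kfield$.
\end{prop}

\begin{proof}
The composite of $\circ_2:\SC_d(\cl\op\cl)\times\SC_d(\op\op)\to\SC_d(\cl\op\op\cl)$ with $\rho$ factors through the first projection. The image of $a$ in the normalized chains of a point is zero, for degree reasons if $d\geq 3$ and because $a$ is reduced if $d=2$. This proves the first claim.

Let $U_+$ and $U_-$ be the complements in $S^{d-1}$ of the downward and of the upward unit vector, respectively. Put
\[
z_+=u\circ_3r+l\circ_2v,\qquad z_-=r\circ_1u+v\circ_1l,
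\]
so that $\rho_*z=\rho_*z_+-\rho_*z_-$. In both terms of $z_+$, the fourth cube is inserted in a grounded cube whose interior is disjoint from the first cube. By \eqref{E:shadow}, $\rho_*z_+$ is a chain of $U_+$. In the same way $\rho_*z_-$ is a chain of $U_-$. The Mayer--Vietoris isomorphism $H_{d-1}(S^{d-1})\to\widetilde H_{d-2}(U_+\cap U_-)$ therefore sends $\rho_*[z]$ to the class of
\[
\rho_*\partial z_+=\rho_*\big((a\circ_1l)\circ_3r\big)-\rho_*\big((l\circ_2r)\circ_2a\big)=\rho_*\big((a\circ_1l)\circ_3r\big).
\]
This is the image of $a\times l\times r$ under the map
\[
\SC_d(\op\op)\times\SC_d(\cl\op)\times\SC_d(\op\cl)\to U_+\cap U_-,\qquad
(\alpha,\lambda,\lambda')\mapsto\rho\big((\alpha\circ_1\lambda)\circ_3\lambda'\big).
\]
Horizontal projection identifies $U_+\cap U_-$ with $S^{d-2}$ up to homotopy. The centers of the two closed cubes project into the interiors of the two bottom faces of $\alpha$, and these interiors are convex and disjoint. Sliding the projections to the centers of the faces shows that our map is homotopic to the direction between the two cubes of $\alpha$. So it is a homotopy equivalence, and it sends $[a\times l\times r]$ to a generator.
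\end{proof}

\section{Non-formality of the Swiss-cheese operad}

\begin{thm}\label{T:planar}
Let $d\geq 2$, let $\kfield$ be a nonzero commutative ring, and let $T$ be a range containing $(2,2)$. Then $C_*(\SC_d)_T$ is not formal, even as a planar operad. In particular, neither version of the Swiss-cheese operad is formal over $\kfield$ as a planar operad.
\end{thm}

\begin{proof}
Otherwise Lemma \ref{L:roof} provides planar quasi-isomorphisms $\gamma:\P\to C_*(\SC_d)_T$ and $\psi:\P\to\hsc_T$ inducing the same map in homology. Choose a defining system in $\P$. Its image under $\gamma$ is a defining system, so $\rho_*[\gamma(z)]\neq0$ by Proposition \ref{P:pentagon}.

On the other hand $\psi(u)=\psi(v)=0$, because $H_{d-1}(S^{d-2})=0$. Hence
\[
[\gamma(z)]=\psi(z)=\psi(w)\circ_2[\gamma(a)].
\]
By the first claim of Proposition \ref{P:pentagon}, this class is killed by $\rho_*$. This is a contradiction.
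\end{proof}

\section{A second obstruction in dimension two}\label{S:two}

In this section $d=2$, the ring $\kfield$ is a field of characteristic different from $2$ and $3$, and all operations have at most one open input.

\subsection{Notation}
For $\xi\in\P(n,1)$, we write $\xi_{i_1\ldots i_n}$ for the copy of $\xi$ whose closed inputs are named $i_1,\ldots,i_n$. Composition along the open input is denoted by juxtaposition. It is associative, and $[\xi,\eta]$ denotes its graded commutator. An element is \emph{antisymmetric} if the permutations of its closed inputs act on it by their sign.

\subsection{Winding numbers}
Call a configuration \emph{horizontal} if all its rectangles have full height and its open rectangle, if there is one, is the rightmost. Horizontal configurations are stable under composition. Let $X(n,m)$, for $m\leq1$, be the simplicial set of singular simplices of $\SC_2(n,m)$ with horizontal vertices. Since $\SC_2(n,m)$ is connected, the chains of $X$ form a quasi-isomorphic suboperad of the singular chains.

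For closed inputs $i\neq j$ and an edge of $X$, let $\omega_{ij}=\omega_{ji}$ be the number of counterclockwise half turns made by the vector joining the centers of the rectangles $i$ and $j$. This is an integral $1$-cocycle on $X$.

\begin{lem}\label{L:winding}
Let $\xi$ and $\eta$ be edges of $X$, and let $\zeta$ be the edge $t\mapsto\xi(t)\circ_s\eta(t)$. If $i$ and $j$ are inputs of the same factor, then $\omega_{ij}(\zeta)$ is the value of $\omega_{ij}$ on that factor. If $i$ is an input of $\xi$ and $j$ is an input of $\eta$, then $\omega_{ij}(\zeta)$ equals $\omega_{is}(\xi)$ when $s$ is closed, and $0$ when $s$ is open.
\end{lem}

\begin{proof}
In the first case, composition either leaves the vector unchanged or multiplies it by a positive diagonal matrix. Such matrices preserve horizontal directions and form a convex set containing the identity.

In the second case, if $s$ is closed, slide the center of $j$ linearly to the center of $s$. This avoids the center of $i$ and keeps the vector horizontal at both ends of the path. If $s$ is open, the vector from $j$ to $i$ points to the left at both ends, and by \eqref{E:shadow} it never points vertically downward.
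\end{proof}

Let $f\in X(1,1)$ be the vertex with closed rectangle $[0,\frac12]\times I$ and open rectangle $[\frac12,1]\times I$.

\begin{prop}\label{P:hexagon}
There are antisymmetric chains $g\in C_1(X(2,1))$ and $h\in C_2(X(3,1))$ such that
\begin{equation}\label{E:gh}
\partial g_{12}=[f_1,f_2],\qquad
\partial h_{123}=[f_1,g_{23}]+[f_2,g_{31}]+[f_3,g_{12}],
\end{equation}
and such that $\omega_{12}(g)=0$ and $(\omega_{13}\cup\omega_{23})(h)=\frac13$.
\end{prop}

\begin{proof}
Let $\sigma_{12}$ be a path from $f_2f_1$ to $f_1f_2$ which fixes the open rectangle and exchanges the closed ones by a counterclockwise half turn. Set $g_{12}=\frac12(\sigma_{12}-\sigma_{21})$. Then $\partial g_{12}=[f_1,f_2]$ and $\omega_{12}(g)=0$.

Consider the two sequences of edges
\[
(\sigma_{23}f_1,\ f_2\sigma_{13},\ \sigma_{12}f_3)\qquad\text{and}\qquad(f_3\sigma_{12},\ \sigma_{13}f_2,\ f_1\sigma_{23}),
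\]
both leading from $f_3f_2f_1$ to $f_1f_2f_3$. By \eqref{E:type} and the braid relation, their concatenations are homotopic, relative to the endpoints, to a common edge $D$. For either sequence $(y_1,y_2,y_3)$, choose a $2$-simplex with consecutive edges $y_1,y_2$ and long edge $y$, and a $2$-simplex with consecutive edges $y,y_3$ and long edge $D$. Their sum has boundary $y_1+y_2+y_3-D$. For $1$-cocycles $\alpha$ and $\alpha'$, the value of $\alpha\cup\alpha'$ on this sum is $\sum_{i<j}\alpha(y_i)\alpha'(y_j)$.

Call these two sums $\beta'$ and $\beta''$, in the order of the sequences, and put $\beta=\beta''-\beta'$. Then
\[
\partial\beta=[f_1,\sigma_{23}]-[f_2,\sigma_{13}]+[f_3,\sigma_{12}].
\]
The operator $\mathrm{Alt}=\sum_{\tau\in S_3}\mathrm{sgn}(\tau)\tau$ sends each of these three signed terms to twice the right-hand side of the second relation in \eqref{E:gh}. So $h=\frac16\mathrm{Alt}(\beta)$ satisfies this relation.

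Writing $\alpha\wedge\alpha'=\alpha\cup\alpha'-\alpha'\cup\alpha$, we have $(\omega_{13}\cup\omega_{23})(h)=\frac16A(\beta)$, where
\[
A=\omega_{13}\wedge\omega_{23}+\omega_{12}\wedge\omega_{13}+\omega_{23}\wedge\omega_{12}.
\]
By Lemma \ref{L:winding}, an edge containing $\sigma_{ij}$ has $\omega_{ij}=1$, and its other two winding numbers are zero. The first sequence turns the pairs in the order $23,13,12$, so $A(\beta')=-1-1+1=-1$. The second has the opposite order, so $A(\beta'')=1$. Thus $A(\beta)=2$.
\end{proof}

\subsection{Non-formality in arity $(4,1)$}

\begin{thm}\label{T:41}
Over a field of characteristic different from $2$ and $3$, the operad $C_*(\SC_2)_T$ is not formal if $(4,1)\in T$.
\end{thm}

\begin{proof}
We may assume that $T=\{n\leq4,\ m\leq1\}$. Suppose that the truncation is formal, and take $\gamma:\P\to C_*(X)_T$ and $\psi:\P\to\hsc_T$ as in Lemma \ref{L:roof}.

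\medskip
\noindent{\sl i) Lifting.} The kernel of the surjection $\gamma$ is acyclic. So $f$ and a vertex of $X(2,0)$ lift to cycles of $\P$, and then $g$ and $h$ lift to chains satisfying \eqref{E:gh}. (The right-hand side of the second relation is a cycle by the Jacobi identity.) By averaging, we make the lifts of $g$ and $h$ antisymmetric. We keep the names $f,g,h$ for the lifts. The index $*$ will mean that the lifted cycle of $\P(2,0)$, with inputs named $3$ and $4$, has been inserted at that place.

The spaces $\e_2(2)_1$ and $\e_2(3)_2$ are spanned by brackets and by double brackets, each of which is fixed by a transposition. They contain no nonzero antisymmetric element, so $\psi(g)=\psi(h)=0$. Moreover $\psi$ kills all commutators, since the product on $\hsc(-,1)$ is commutative. As cycles killed by $\psi$ are boundaries, we find successively $\varepsilon\in\P(2,1)_1$ and $q\in\P(3,1)_2$ with
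\begin{align*}
\partial\varepsilon_{34}&=f_*-f_3f_4,\\
\partial q_{i34}&=g_{i*}-g_{i3}f_4-f_3g_{i4}-[f_i,\varepsilon_{34}].
\end{align*}
The last right-hand side is a cycle because $[f_i,f_3f_4]=[f_i,f_3]f_4+f_3[f_i,f_4]$.

\medskip
\noindent{\sl ii) A cycle in $\P(4,1)_2$.} Put
\[
Y=h_{12*}-h_{123}f_4-f_3h_{124}-[f_1,q_{234}]+[f_2,q_{134}].
\]
In $\partial Y$ the terms $[f_1,g_{2*}]$ and $[f_2,g_{1*}]$ cancel. Expanding the commutators of products by the Leibniz rule, and using the antisymmetry of $g$ and the Jacobi identity, we are left with
\begin{align*}
\partial Y={}&[f_*-f_3f_4,g_{12}]+[[f_1,f_2],\varepsilon_{34}]\\
&+\big([f_1,f_3]g_{24}-g_{13}[f_2,f_4]\big)-\big([f_2,f_3]g_{14}-g_{23}[f_1,f_4]\big).
\end{align*}
The first line is $\partial[\varepsilon_{34},g_{12}]$, and the second is $\partial(g_{13}g_{24}-g_{23}g_{14})$. Hence
\[
Z=Y-[\varepsilon_{34},g_{12}]-g_{13}g_{24}+g_{23}g_{14}
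\]
is a cycle. Each of its terms is a commutator or involves $g$ or $h$. So $\psi(Z)=0$, and $Z$ is a boundary.

\medskip
\noindent{\sl iii) Evaluation.} Consider the cocycle $\Theta=\omega_{13}\cup\omega_{24}$ on $X(4,1)$. By Lemma \ref{L:winding}, it vanishes on any product whose two factors separate $1$ from $3$ or $2$ from $4$. This disposes of all the terms of $\gamma(Z)$ except those coming from $g_{13}g_{24}$ and $h_{12*}$. By the same lemma and Proposition \ref{P:hexagon},
\[
\Theta(\gamma(g_{13}g_{24}))=\omega_{12}(\gamma g)^2=0,\qquad
\Theta(\gamma(h_{12*}))=(\omega_{13}\cup\omega_{23})(\gamma h)=\tfrac13.
\]
So $\Theta(\gamma(Z))=\frac13\neq0$, although $\gamma(Z)$ is a boundary. This is a contradiction.
\end{proof}

\section{Formal truncations of the Swiss-cheese operad}

From now on $\kfield$ is a field of characteristic $p\geq0$.

\subsection{The little cubes operad}
For a nonnegatively graded dg operad $\P$, let $t_N\P$ be its quotient by the elements of degree greater than $N$ and their boundaries, and let $t_\infty\P=\P$.

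We use the following result \cite[Theorem 10.1]{BH}. For $d\geq 2$, the operad $C_*(E_d;\mathbb Q)$ is formal, and $C_*(E_d;\mathbb F_p)$ is joined to its homology by a zig-zag of morphisms inducing isomorphisms in homology in degrees at most $(d-1)(p-2)$. After extension of scalars, this gives:
\begin{equation}\label{E:BH}
t_NC_*(E_d)\text{ is formal, where $N=\infty$ if $p=0$ and $N=(d-1)(p-2)$ if $p>0$.}
\end{equation}
Since $\e_d(n)$ vanishes above degree $(d-1)(n-1)$, the projection $C_*(E_d)\to t_NC_*(E_d)$ is a quasi-isomorphism in arities $n<p$ when $p>0$.

The product $\mu$ makes the spaces $\e_d(k)$ into a Hochschild complex, whose differential raises the arity $k$ by one and preserves the degree. We need a vanishing line which is familiar from the study of spaces of long knots (see \cite{Sinha}).

\begin{lem}\label{L:HH}
Let $k\geq3$. If $d\geq3$ or $k=3$, every Hochschild cocycle of degree $k-2$ in $\e_d(k)$ is a coboundary.
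\end{lem}

\begin{proof}
After adding the unit of $\mu$ in arity zero, the complex comes from a cosimplicial vector space whose codegeneracies insert the unit. So it has the same cohomology as the intersection of the kernels of the codegeneracies.

The space $\e_d(k)$ is the direct sum, over the partitions of $\{1,\ldots,k\}$, of the products of Lie words in the blocks. Inserting the unit at $i$ is injective on the sum of the summands in which $\{i\}$ is a block, and it kills the others. Hence only partitions without singletons contribute. Such a partition has $s\leq k/2$ blocks, and its summand has degree $(d-1)(k-s)\geq(d-1)k/2$. Under either hypothesis this exceeds $k-2$.
\end{proof}

\subsection{At most one closed input}

\begin{prop}\label{P:closed}
Let $T\subset\{n\leq1\}$ be a range. If $p>0$ and $d\geq3$, assume that $(0,p)\notin T$. Then $C_*(\SC_d)_T$ is formal.
\end{prop}

\begin{proof}
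For a one-colored dg operad $\P$, let $\P^\flat$ be the two-colored operad with $\P^\flat(n,0)=\kfield$ and $\P^\flat(n,m)=\P(m)$ for $m\geq1$, in which composition ignores the closed inputs. Forgetting the closed cubes and keeping the bottom faces of the open ones defines a morphism $C_*(\SC_d)\to C_*(E_{d-1})^\flat$. By \eqref{E:type}, it is a quasi-isomorphism for $n\leq1$.

The functor $\P\mapsto(\P^\flat)_T$ commutes with homology and only involves the arities $m$ with $(0,m)\in T$. In these arities $C_*(E_{d-1})$ is formal. For $d\geq3$ this follows from \eqref{E:BH} applied to $E_{d-1}$. For $d=2$ it holds because $E_1$ has contractible components.
\end{proof}

\subsection{At most one open input}

\begin{prop}\label{P:open}
Let $T\subset\{m\leq1\}$ be a range. Assume that $(p,0)\notin T$ if $p>0$, and that $(4,1)\notin T$ if $d=2$. Then $C_*(\SC_d)_T$ is formal.
\end{prop}

\begin{proof}
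Take $N$ as in \eqref{E:BH}. By \eqref{E:type}, replacing $C_*(\SC_d)$ by $t_NC_*(\SC_d)$ does not change the homology in the range $T$. We work with the latter operad, truncated to $\{m\leq1\}$ only, and we shrink its component of arity $(0,1)$ to the line spanned by the identity.

An operad of this shape is the same as a pair $(\P,\A)$. Here $\P$ is the operad of closed operations, and $\A$, made of the components of arity $(n,1)$ with $n\geq1$, is a non-unital associative algebra in the monoidal category of right $\P$-modules. (See \cite{Fresse} for this category.) Put $\E=t_N\e_d$. By \eqref{E:BH} and Lemma \ref{L:roof}, after restricting $\A$ along a quasi-isomorphism of operads, we may assume that there is a quasi-isomorphism $\psi:\P\to\E$ inducing the identity in homology.

Insertion in a point $f\in\SC_d(1,1)$ is a quasi-isomorphism of right modules $F_1:\P\to\A$. For every right module $\mathcal M$, the complex of module maps $\P^{\otimes k}\to\mathcal M$ is $\mathcal M(k)$.

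\medskip
\noindent{\sl i) Transfer.} Following Kadeishvili \cite{Kad}, we construct an $A_\infty$-structure on the module $\P$, with operations $b_k\in\P(k)_{k-2}$, together with an $A_\infty$-morphism to $\A$, with components $F_k\in\A(k)_{k-1}$ extending $F_1$.

Suppose that this is done in arities less than $k$. With the sign conventions of the bar construction, the relations of arity $k$ read
\[
\partial b_k=U,\qquad \partial F_k=F_1b_k-V,
\]
where $U\in\P(k)$ and $V\in\A(k)$ depend only on lower terms. The lower relations give $\partial U=0$ and $\partial V=F_1U$. Thus $(U,V)$ is a cycle in the cone of $F_1:\P(k)\to\A(k)$. This cone is acyclic, so $b_k$ and $F_k$ exist. The relation of arity $2$ shows that $\psi(b_2)=\mu$.

\medskip
\noindent{\sl ii) Removing the higher operations.} The elements $\psi(b_k)$ define an $A_\infty$-structure on the module $\E$, with zero differential and product $\mu$, and $\psi$ is a strict morphism to it. Suppose that the first nonzero higher operation of such a structure has arity $k\geq3$. The relation of arity $k+1$ says that it is a Hochschild cocycle of degree $k-2$ in $\E(k)$. The Hochschild complex of $\E$ is a direct summand of that of $\e_d$. So, if $d\geq3$ or $k=3$, Lemma \ref{L:HH} shows that this cocycle is the coboundary of some $c\in\E(k-1)_{k-2}$. Conjugating by the automorphism of the tensor coalgebra with components $\mathrm{id}$ and $\pm c$ removes the operation of arity $k$ and leaves the lower ones unchanged.

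If $d\geq3$, we do this for all $k$. The process converges, because the $k$-th step does not affect components of arity less than $k-1$. We obtain an $A_\infty$-quasi-isomorphism from $\P$ to the associative algebra $\E'=(\E,\mu)$.

If $d=2$, we do it for $k=3$ only, and we let $\E'$ be the quotient of the module $\E$ by its components of arity at least $4$. The operations of arity $k\geq4$ vanish on $\E'$, because $\E^{\otimes k}$ is concentrated in arities at least $k$. We obtain an $A_\infty$-morphism from $\P$ to the associative algebra $(\E',\mu)$ which is a quasi-isomorphism in arities at most $3$.

\medskip
\noindent{\sl iii) Rectification.} Let $\mathcal U$ be the cobar construction of the bar construction of $(\P,b)$, formed in right $\P$-modules. The canonical map $\P\to\mathcal U$ is a quasi-isomorphism. Indeed, the filtration by the number $k$ of tensor factors $\P$ is finite in each arity, and its $k$-th graded piece is the tensor product of $\P^{\otimes k}$ with $k-1$ acyclic two-term complexes.

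The two $A_\infty$-morphisms out of $\P$ extend to algebra morphisms $\mathcal U\to\A$ and $\mathcal U\to\E'$. This gives morphisms of two-colored operads
\[
(\P,\A)\longleftarrow(\P,\mathcal U)\longrightarrow(\E,\E')
\]
which are quasi-isomorphisms in the range $T$. The last operad has zero differential, which proves the proposition.
\end{proof}

\subsection{The classification}

\begin{thm}\label{T:main}
Let $d\geq2$, let $\kfield$ be a field of characteristic $p\geq0$, and let $T$ be a range, finite or not. The dg operad $C_*(\SC_d)_T$ is formal if and only if the following conditions hold:
\begin{enumerate}
\item $(2,2)\notin T$;
\item if $d=2$, then $(4,1)\notin T$;
\item if $p>0$, then $(p,0)\notin T$;
\item if $p>0$ and $d\geq3$, then $(0,p)\notin T$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that the truncation is formal. Condition (1) follows from Theorem \ref{T:planar}. For (3) we recall the argument of \cite[Remark 6.9]{CH}. If $(p,0)\in T$, then $C_*(E_d(p))$ is quasi-isomorphic to its homology as a complex of $\kfield[\mathbb Z/p]$-modules. Since $E_d(p)$ is connected, $H_*(\mathbb Z/p;\kfield)$ is then a summand of the homology of the homotopy orbits. But these are equivalent to the finite-dimensional manifold $F_p(\R^d)/(\mathbb Z/p)$, while $H_*(\mathbb Z/p;\kfield)$ is unbounded. The same argument for $\SC_d(0,p)\simeq F_p(\R^{d-1})$ gives (4). Condition (2) follows from (3) if $p$ is $2$ or $3$, and from Theorem \ref{T:41} otherwise.

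Conversely, assume (1)--(4). By (1), $T$ is the union of $T'=T\cap\{m\leq1\}$ and $T''=T\cap\{n\leq1\}$. The truncations to $T'$ and $T''$ are formal by Propositions \ref{P:open} and \ref{P:closed}. Lemma \ref{L:roof} gives $(\P',\gamma',\psi')$ and $(\P'',\gamma'',\psi'')$ for them, and we may assume that $\P'$ and $\P''$ vanish outside $T'$ and $T''$ respectively.

The two ranges share only the arities $(1,0)$, $(0,1)$ and $(1,1)$, in which $\SC_d$ is contractible. Fix a point $f\in\SC_d(1,1)$. In each of $\P'$ and $\P''$, replace these three components by the lines spanned by the two identities and by a cycle lifting $f$. This gives quasi-isomorphic suboperads, because a composite having one of these arities has a unary factor.

The two suboperads now coincide on $T'\cap T''$. So do their maps to $C_*(\SC_d)$ and to $\hsc$, since $\psi'$ and $\psi''$ both send the lift of $f$ to $[f]$. All the factors of a composite with arity in $T'$ have their arities in $T'$, and likewise for $T''$. Therefore the two suboperads glue to a dg operad supported on $T$, with quasi-isomorphisms to $C_*(\SC_d)_T$ and to $\hsc_T$.
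\end{proof}

\begin{cor}
For $d\geq2$ and $s\geq2$, the truncation of $C_*(\SC_d)$ to operations with at most $s$ inputs is formal if and only if $s\leq3$ and $s!$ is invertible in $\kfield$.
\end{cor}

\subsection{Conclusion}
In characteristic zero and for $d\geq3$, the operad $\SC_d$ has a largest formal truncation, made of the operations having at most one closed input or at most one open input. By Theorem \ref{T:planar}, this is also its largest formal truncation as a planar operad.

In the remaining cases we do not classify the planar truncations, since the obstructions behind conditions (2)--(4) use the symmetric groups. In positive characteristic such a classification would include the planar formality problem for $E_d$ itself. Salvatore \cite{Sal} showed that $E_2$ is not formal as a planar operad over $\mathbb F_2$, and the general problem is raised in \cite{BH}.

\end{document}
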